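\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\fa}{\mathfrak a}
\newcommand{\sP}{\mathsf P}\newcommand{\sG}{\mathsf G}\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}\newcommand{\sM}{\mathsf M}\newcommand{\sJ}{\mathsf J}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\title{The ratio of Lukyanov integrals\\ by comparison with a hard-edge ensemble}
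\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We give a short proof of Wang's large-$N$ formula for the ratio of Lukyanov
integrals, including its Fredholm constant term. It covers every real
coupling $b\ge1$ and both parities of $N$, locally uniformly in the real
parameter $\alpha$. The FKG inequality compares the ratio with that of an
ensemble with two hard edges, whose partition function satisfies an exact
identity of Borodin--Okounkov type. The limit then follows by dominated
convergence in a Fredholm series. No Riemann--Hilbert steepest descent is
used, and one of the two hypotheses of the original theorem is removed.
\end{abstract}

\section{Introduction}

\subsection{Physical background and the ratio problem}
Lukyanov \cite{Luk} used separation of variables to propose a formula for the
expectation of an exponential field in the sinh-Gordon model on a circle. The
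formula involves an $N$-fold integral with two hyperbolic Vandermonde factors
and the one-body weight
$\exp(-r\cosh\lambda+H(\lambda)+\alpha Q\lambda)$. Here $r$ is proportional
to the circumference, $H$ comes from the thermodynamic Bethe ansatz (TBA), and
$\alpha$ labels the field. Let $e^{F_N(\alpha)}$ be the ratio of the integrals
at $\alpha$ and at $0$. Up to normalization, the expectation is conjectured to
be the limit of $N^{-\alpha^2/2}e^{F_N(\alpha)}$ along odd $N$. The
mathematical problem is to determine $F_N$ up to $o(1)$.

\subsection{Earlier mathematical results}
Borot, Guionnet and Kozlowski \cite{BGK} expanded a related sinh-model whose
rescaled potential does not depend on $N$. Dworaczek Guera and Kozlowski
\cite{DK} constructed the equilibrium measure of the Lukyanov integral and
obtained the power of $N$ heuristically. The problem was solved by Wang
\cite{Wang}, whose proof is the only one known to us. It applies vector
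Riemann--Hilbert steepest descent to the biorthogonal polynomials of a
one-parameter family of modified weights. It requires two Airy parametrices, a
central model inverted by a Hardy-space contraction, and uniform bounds for a
singular integral operator on a degenerating contour. We take from \cite{Wang}
the statement, the endpoint equation, and the symmetric normalization of the
conformal map of Claeys and Romano \cite{CR}. The properties of these objects
that we need are proved below.

Our main tool descends from the formula of Geronimo--Case \cite{GC} and
Borodin--Okounkov \cite{BO} for Toeplitz determinants. For $b=1$,
Proposition~\ref{prop:exact} is the Toeplitz-plus-Hankel identity of Basor and
Ehrhardt \cite[Proposition~4.1, case~(I)]{BE}. We extend their argument, which
rests on Jacobi's complementary minor identity, to the Claeys--Romano curve.
Faber polynomials enter as they do in Johansson's Szeg\H o theorem on a Jordan
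curve \cite{Joh}. Determinants of this kind on a fixed interval were studied
with Riemann--Hilbert methods by Charlier \cite{Cha}.

The second tool is the FKG inequality \cite{FKG,KR}. That it applies to ordered
log-gases is known; see for example \cite{BKM}. Our bound on the rightmost
particle adapts the restricted-range principle of Mhaskar and Saff \cite{MS}.

\subsection{Method, scope, and plan}
The particles occupy an interval $[-L,L]$, $L=\log N+O(1)$, with two soft
edges. Changing the weight within a distance $d$ of an edge changes the mean of
$\sum_j\lambda_j$ by roughly $Nd^2$. On the other hand, a hard edge created on
that scale contributes roughly $\exp(-cNd^{3/2})$ to the exact Fredholm
formula. Both quantities are negligible when
\[
 N^{-2/3}\ll d\ll N^{-1/2}.
\]
We therefore make both edges hard within this window, by means of an
\emph{increasing} factor. The FKG inequality then bounds $F_N(\alpha)$ from
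above for $\alpha\ge0$ and from below for $\alpha\le0$. Since $F_N$ is even,
the two bounds determine it.

The argument needs no asymptotics of polynomials, no local parametrix, and no
estimate for the inverse of an operator. Positivity of the limiting determinant
follows from the Cauchy--Schwarz inequality, so the strip bounds assumed in
\cite[Assumption~2.1(ii)]{Wang} can be dropped. We claim no rate of
convergence, and we do not address the field-theoretic identification of the
limit.

Section~\ref{sec:main} states the theorem. Sections~\ref{sec:map}
and~\ref{sec:exact} contain the exact identities, and
Sections~\ref{sec:phase} and~\ref{sec:tail} the estimates.
Section~\ref{sec:comparison} analyzes the comparison weight, and
Section~\ref{sec:end} finishes the proof. The appendix treats the TBA
correction.

\section{Conventions, analytic class, and the main theorem}\label{sec:main}
Fix $b\ge1$ and $r>0$ (written $r_*$ in \cite{Wang}). Put
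\[
 A=1+b^2,\quad B=1+b^{-2},\quad Q=b+b^{-1},\quad \phi=\pi/A,\quad h=\phi/2,
\]
so that $A+B=AB=Q^2$ and $h\le\pi/4$. The function
$k(t)=\log|\sinh At\,\sinh Bt|$ is even, and concave on $(0,\infty)$. Define
\begin{gather*}
 Z_N[w]=\int_{\R^N}\prod_{i<j}e^{k(\lambda_i-\lambda_j)}\prod_jw(\lambda_j)\,d\lambda_j,\\
 w_\alpha(\lambda)=e^{-r\cosh\lambda+H(\lambda)+\alpha Q\lambda},\qquad
 F_N(\alpha)=\log\frac{Z_N[w_\alpha]}{Z_N[w_0]}.
\end{gather*}

\begin{assumption}[Conditions on $H$]\label{ass}
The function $H$ is holomorphic near the closed strip $|\Im\lambda|\le h$, and
its restriction to $\R$ is real and even. In that strip, $H$ and each of its
derivatives decay exponentially.
\end{assumption}

\paragraph{The limiting determinant.}
For $z$ off the two rays $e^{\pm i\phi}[0,\infty)$ and for real $t$, let
\begin{align*}
 \mathcal C_H(z)&=\frac1{2\pi i}\int_\R H(v)
 \Bigl[\frac{2e^{2v-i\phi}}{e^{2v-i\phi}-z}-\frac{2e^{2v+i\phi}}{e^{2v+i\phi}-z}\Bigr]dv,\\
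 \cA_H(t)&=\exp\bigl\{ir\sin\phi\sinh(t+ih)+\mathcal C_H(e^{2t})
 -\mathcal C_H(e^{2t+2i\phi})-H(t+ih)\bigr\}.
\end{align*}
The last three terms in the exponent are bounded, so
$|\cA_H(t)|\le Ce^{-c\cosh t}$. For $0<\vartheta<\pi$ let
$\mathsf Q_\vartheta$ be the Fourier multiplier
$e^{\vartheta\kappa}/(1+e^{\pi\kappa})$ on $L^2(\R)$. Its kernel is
$1/(2\pi\sin(\vartheta+i(t-v)))$. With $a=e^{-i\pi\alpha/Q}\cA_H$ acting by
multiplication, set
\[
 \mathcal T_\alpha=|a|^{1/2}\bigl(\mathsf Q_\phi\,a+\mathsf Q_{\pi-\phi}\,\bar a\bigr)|a|^{-1/2},
 \qquad \tau_\varepsilon(\alpha)=\tau_\varepsilon(\alpha;H)=\det(1+\varepsilon\mathcal T_\alpha).
\]
Each $|a|^{1/2}\mathsf Q_\vartheta|a|^{1/2}$ is positive and has a continuous
kernel with integrable diagonal. Hence $\mathcal T_\alpha$ is trace class, and
\begin{equation}\label{eq:tau}
 \tau_\varepsilon(\alpha)=\sum_{n\ge0}\frac{\varepsilon^n}{n!}\int_{\R^n}\det[T_\alpha(t_i,t_j)]\,d^nt,
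 \qquad T_\alpha(t,v)=\frac1\pi\Re\frac{e^{-i\pi\alpha/Q}\cA_H(v)}{\sin(\phi+i(t-v))}.
\end{equation}
In particular $\tau_\varepsilon$ is real and continuous on $\R$.

\paragraph{Scalar normalization.}
Let $\chi_N$ be a positive root of
\begin{equation}\label{eq:mass}
 N=\frac r{2Q^2}\Bigl\{e^{\chi}\,{}_2F_1\bigl(-\tfrac1{2A},-\tfrac1{2B};1;q\bigr)
 -e^{-\chi}\,{}_2F_1\bigl(\tfrac1{2A},\tfrac1{2B};1;q\bigr)\Bigr\},\qquad q=1-e^{-4\chi}.
\end{equation}
This is the mass equation of \cite{Wang}, with $q=(1+\delta_N)^{-1}$;
uniqueness of the root plays no role here. The right side is continuous and
vanishes at $\chi=0$. Gauss's evaluation of ${}_2F_1$ at $1$ gives its behavior
as $\chi\to\infty$. Thus a root exists, and every root satisfies
\[
 \chi_N=\log\frac{NC_b}r+o(1),\qquad C_b=\frac{\Gamma(1/(2A))\,\Gamma(1/(2B))}{\sqrt\pi}.
\]

\begin{theorem}[Ratio asymptotics]\label{thm}
Let $b\ge1$, $r>0$, $\varepsilon=\pm1$, and let $H$ satisfy
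Assumption~\ref{ass}. Then $\tau_\varepsilon>0$ on $\R$. As $N\to\infty$ with
$(-1)^N=\varepsilon$,
\[
 F_N(\alpha)=\frac{\alpha^2}2\chi_N+\log\frac{\tau_\varepsilon(\alpha)}{\tau_\varepsilon(0)}+o(1),
\]
uniformly for $\alpha$ in compact subsets of $\R$.
\end{theorem}

This contains \cite[Theorem~2.1]{Wang}.

\begin{corollary}[The physical correction]\label{cor}
The theorem applies to the function $H$ given by the ground-state TBA, for all
$b\ge1$ and $r>0$.
\end{corollary}
\begin{proof}
Assumption~\ref{ass} is checked in Appendix~\ref{app}.
\end{proof}

From now on $N$ is large and has parity $\varepsilon$, and $\alpha$ stays in a
compact set. Constants $c,C>0$ and all error terms are uniform in $N$ and
$\alpha$. We write $\chi=\chi_N$, $\lambda=t+iy$, and $\id(\lambda)=\lambda$.

\section{The conformal map and additive factorization}\label{sec:map}

\subsection{The slit strip and its two cylinders}
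With principal logarithms, put
\begin{equation}\label{eq:Lambda}
 \Lambda(s)=\chi+\frac1{2B}\log(1+qs)+\frac1{2A}\log\Bigl(1+\frac1s\Bigr).
\end{equation}
Then $e^{2B\Lambda}$ is the map of \cite{CR}. The derivative $\Lambda'$ has
exactly two zeros, $s_-\in(-1/q,-1)$ and $s_+>0$, both simple. The involution
$\mathfrak r(s)=-(1+s)/(1+qs)$ satisfies $\Lambda\circ\mathfrak r=-\Lambda$.
Hence $\Lambda(s_\pm)=\pm L$, where
\[
 L=\min_{s>0}\Lambda(s)=\chi+O(1),\qquad e^L\asymp N.
\]
Write $I=[-L,L]$. The points $-1/q,-1,0$ divide the real axis into four
intervals. On their lower sides, $\Im\Lambda$ equals $h-\pi/2$, $0$, $h$, $0$.
So $\Lambda$ is the Schwarz--Christoffel map of the lower half-plane onto
\[
 S=\{h-\pi/2<\Im\lambda<h\}\setminus\bigl((-\infty,-L]\cup[L,\infty)\bigr).
\]
Let $\mathsf s$ be its inverse. The arc $\mathsf s(I)$ and its conjugate form a
Jordan curve $\gamma$, which we orient counterclockwise. It is analytic, since
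$\sqrt{\Lambda\mp L}$ is a local coordinate at $s_\pm$. Denote its interior by
$D_A$ and its exterior, including $\infty$, by $D_B$. Both are preserved by
$\mathfrak r$.

Put $s_A=\mathsf s$ for $\Im\lambda>0$ and $s_B=\mathsf s$ for $\Im\lambda<0$.
Schwarz reflection in $\partial S$ extends these to conformal maps of two slit
cylinders,
\[
 s_A:(\C/\tfrac{i\pi}A\Z)\setminus I\to D_A\setminus\{0,-1\},\qquad
 s_B:(\C/\tfrac{i\pi}B\Z)\setminus I\to D_B\setminus\{\infty,-1/q\}.
\]
They commute with conjugation and turn $\lambda\mapsto-\lambda$ into
$\mathfrak r$. On either side of $I$ we have $s_B=\overline{s_A}$. On
$(L,\infty)$, $s_A$ decreases from $s_+$ to $0$ and $s_B$ increases from $s_+$
to $\infty$. On $(-\infty,-L)$ we have $s_B<s_A<0$.

We need two limits of these maps. Near $s_+$, the function $\Lambda-\chi$
converges as $q\to1$, and the limit has a nondegenerate critical point. Hence
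$s_B(L+\zeta^2)$ and $s_A(L+\zeta^2)$, for $\Re\zeta>0$, are the values at
$\pm\zeta$ of a function $s_++c_*\zeta+O(\zeta^2)$ holomorphic in a fixed disc,
with $c_*\asymp1$. When $\lambda$ is away from $L$, both stay away from $s_+$.
Thus, for all $\lambda\notin I$ with $|y|\le h$,
\begin{equation}\label{eq:edge}
 \frac{c_*}{s_B(\lambda)-s_+}=\frac1\zeta+O(1),\qquad
 \frac{c_*}{s_A(\lambda)-s_+}=-\frac1\zeta+O(1),\qquad\zeta=\sqrt{\lambda-L}.
\end{equation}
Next, \eqref{eq:Lambda} gives $\Lambda(-1+e^{-2\chi}z)\to\frac12\log z+ih$ for
$\Im z<0$, and the same holds for the continuation across the two half-axes.
Inverting, we obtain
\begin{equation}\label{eq:center}
 e^{2\chi}(1+s_A(\lambda))\to e^{2\lambda-i\phi},\qquad
 e^{2\chi}(1+s_B(\lambda))\to e^{2\lambda+i\phi}\qquad(0<y\le h),
\end{equation}
together with derivatives, uniformly for bounded $t$.

\subsection{Additive factorization and three identities}
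Let $f$ be holomorphic near $I$. We also write $f$ for $f\circ\Lambda$ on
$\gamma$. The Cauchy integral gives a unique decomposition $f=f_A+f_B$ with
$f_A$ holomorphic on $\overline{D_A}$, $f_B$ holomorphic on $\overline{D_B}$,
and $f_B(\infty)=0$. Define
\[
 \cP f(\lambda)=f_A(s_A(\lambda))+f_B(s_B(\lambda))-f(\lambda),\qquad
 \sigma(f,g)=\frac1{2\pi i}\oint_\gamma f_B\,dg.
\]
Then $\cP f(\pm L)=0$, and both operations annihilate constants. Since
$\Lambda$ runs through $I$ once in each direction, $\oint_\gamma f\,dg=0$. It
follows that $\sigma$ is symmetric. Computing residues on either side of
$\gamma$ gives
\begin{equation}\label{eq:sigma}
 \sigma(\id,f)=\frac{f_A(0)-f_A(-1)}{2A}=-\frac{f_B(-1/q)}{2B}.
\end{equation}
The decomposition of $\id$ is displayed in \eqref{eq:Lambda}, so
\begin{equation}\label{eq:id}
 \sigma(\id,\id)=\frac\chi{Q^2},\qquad \cP\id=\frac1{2B}\log\frac{1+qs_A}{1+qs_B}.
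\end{equation}
We shall also use
\begin{gather*}
 \cG=\log\frac{s_A}{s_B}-Q^2\cP\id,\qquad \varphi=N\cG-r\,\cP\cosh,\\
 X(\lambda,\mu)=\frac{(s_A(\lambda)-s_B(\mu))(s_B(\lambda)-s_A(\mu))}
 {(s_A(\lambda)-s_A(\mu))(s_B(\lambda)-s_B(\mu))}.
\end{gather*}
The function $e^{\cG}$ is single-valued. In the upper half-plane we choose the
branches of $\cG$ and $\log X(\cdot,\mu)$ that vanish at $L$. For
$\mu\notin I$ with $|\Im\mu|<h$, let $k_\mu(\lambda)$ be a branch near $I$ of
$\log[\sinh A(\lambda-\mu)\sinh B(\lambda-\mu)]$. For real $\mu$ we take
$k_\mu(t)=k(t-\mu)$.

\begin{lemma}[Parity, point charges, and the endpoint equation]\label{lem:alg}
\leavevmode
\begin{enumerate}
\item[(a)] If $f$ is even, then $\cP f$ is even and $\sigma(\id,f)=0$. If $f$
is odd, then $\cP f$ is odd and $f_A(0)=Q^2\sigma(\id,f)$.
\item[(b)] $\cP k_\mu=\cG+\log X(\cdot,\mu)$. For real $\mu$,
$\sigma(\id,k_\mu)=-\mu-\cP\id(\mu)$.
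\item[(c)] $r\sigma(\id,\sinh)=N$ and $\varphi'=-r\,\cP\sinh$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose $f(-\lambda)=\pm f(\lambda)$. Uniqueness of the decomposition gives
$f_A\circ\mathfrak r=\pm f_A-c_0$ and $f_B\circ\mathfrak r=\pm f_B+c_0$, with
$c_0=f_B(-1/q)$. This proves the parity of $\cP f$. For the other claims,
evaluate the first relation at $0$ and use \eqref{eq:sigma}.

(b) The functions $e^{2A\Lambda}$ and $e^{2B\Lambda}$ are univalent in $D_A$
and $D_B$, with poles at $0$ and $\infty$ respectively. Therefore
\[
 \bigl(e^{2A\Lambda(s)}-e^{2A\mu}\bigr)\frac{s\,(s-s_B(\mu))}{s-s_A(\mu)}
 \qquad\text{and}\qquad
 \bigl(e^{2B\Lambda(s)}-e^{2B\mu}\bigr)\frac{s-s_A(\mu)}{s\,(s-s_B(\mu))}
\]
are holomorphic and zero-free on $\overline{D_A}$ and $\overline{D_B}$. Up to
constants, their logarithms are the two parts of $k_\mu+Q^2\id$. This gives the
first formula. The second function equals $qe^{2B\chi}$ at $\infty$ and
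$q\exp(2B(\mu+\cP\id(\mu)))$ at $-1/q$. Now apply \eqref{eq:sigma} and
\eqref{eq:id}.

(c) Let $g=r\sinh$. Move $\gamma$ to a circle in $1<|s|<1/q$ and expand
$e^{\pm\Lambda}$ binomially. This shows that
$g_A(0)=\frac1{2\pi i}\oint g\,ds/s$ is $Q^2$ times the right side of
\eqref{eq:mass}. So $g_A(0)=Q^2N$, and (a) gives $\sigma(\id,g)=N$. By
\eqref{eq:sigma}, $g_A(-1)=(B-A)N$ and $g_B(-1/q)=-2BN$. Put
$f=-r\cosh-NQ^2\id$, and consider
\[
 df_A+N\frac{ds}s+\bigl(g_A+(A-B)N\bigr)d\Lambda,\qquad
 df_B-N\frac{ds}s+(g_B+2BN)\,d\Lambda .
\]
The values just found cancel all residues, so these differentials are
holomorphic in $D_A$ and $D_B$ respectively. Their sum vanishes on $\gamma$.
The sphere carries no nonzero holomorphic differential, so both vanish. Since
$\varphi=N\log(s_A/s_B)+\cP f$, this says that $\varphi'=-\cP g$.
\end{proof}

\section{An exact Fredholm formula for hard-edge weights}\label{sec:exact}
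Let
\[
 w_I(t)=\exp\tfrac14\bigl(k(L+t)-k(L-t)\bigr)\quad(|t|<L),\qquad w_I(t)=0\quad(|t|\ge L).
\]
Let $\Sigma$ be the counterclockwise boundary of a rectangle
$[t_-,t_+]\times[-h,h]$ with $t_-<-L$ and $t_+>L$. For $f$ holomorphic on the
closed rectangle, put
\[
 \fa=e^{N\cG+\cP f},\qquad
 K(\lambda,\mu)=\frac{\fa(\mu)\sqrt{-s_A'(\mu)s_B'(\mu)}}{2\pi i\,(s_B(\mu)-s_A(\lambda))},\qquad
 \cD[f]=\sum_{n\ge0}\frac1{n!}\int_{\Sigma^n}\det[K(\lambda_i,\lambda_j)]\,d^n\lambda.
\]
The square root is positive for $\mu>L$. Near $L$ it behaves like a positive
multiple of $(\mu-L)^{-1/2}$, so it equals $-i|s_A'|$ on the upper side of $I$.

\begin{proposition}[Exact formula]\label{prop:exact}
Let $\ell(f)=f_A(0)-Q^2\sigma(\id,f)$. There is a constant $C_N\ne0$,
independent of $f$, such that
\[
 Z_N[w_Ie^f]=C_N\exp\Bigl\{N\ell(f)+\frac{f(L)-f(-L)}4+\frac{\sigma(f,f)}2\Bigr\}\,\cD[f].
\]
\end{proposition}
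\begin{proof}
In this proof $N$ is fixed, and $\propto$ means equality up to a nonzero factor
independent of $f$.

\emph{Two bases.}
We have $L^2(\gamma)=\cH_A\oplus\cH_B$, where $\cH_A$ is the Hardy space of
$D_A$, and $\cH_B$ is that of $D_B$ with a zero at $\infty$. The Cauchy
projection $\sP$ onto $\cH_A$ has kernel $\cH_B$. The bilinear form
$\langle u,v\rangle=\frac1{2\pi i}\oint_\gamma uv\,ds$ vanishes on each summand
and makes them dual to one another.

Exchanging $s_A(\lambda)$ and $s_B(\lambda)$ defines a holomorphic involution
$s\mapsto s^*$ near $\gamma$. Put $\sJ u(s)=u(s^*)\sqrt{-ds^*/ds}$, with the
root equal to $1$ at $s_+$. The operator $\sJ$ commutes with multiplication by
$f$. Define Joukowski coordinates $z_A:D_A\to\{|z|<1\}$ and
$z_B:D_B\to\{|z|>1\}$ by
\[
 e^{2A\Lambda}=\cosh2AL+\tfrac12(z_A+z_A^{-1})\sinh2AL,
\]
and by the same formula with $B$. Each is inverted by $s\mapsto s^*$. The
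families
\[
 a_n=z_A^n\sqrt{z_A'},\qquad b_n=z_B^{-n-1}\sqrt{z_B'}\qquad(n\in\Z)
\]
are orthonormal bases of $L^2(\gamma,|ds|/2\pi)$. Their members with $n\ge0$
span $\cH_A$ and $\cH_B$ respectively. We have $\sJ a_n=a_{-n-1}$ and
$\langle a_n,a_{-m-1}\rangle=\delta_{nm}$, and likewise for $b_n$. Hence
$u\mapsto\hat u=(u+\sJ u)/\sqrt2$ maps each Hardy space isomorphically onto
$\ker(\sJ-1)$, and
$\langle\hat a_n,\hat a_m\rangle=\langle\hat b_n,\hat b_m\rangle=\delta_{nm}$
for $n,m\ge0$.

Write $z_A=e^{i\vartheta}$ on $\gamma$. Then $\hat a_n\sqrt{ds}$ is a constant
times $\cos((n+\frac12)\vartheta)\sqrt{d\vartheta}$. This is a polynomial of
degree $n$ in $e^{2A\lambda}$, multiplied by
\[
 \Bigl(\frac{\sinh A(L+\lambda)}{\sinh A(L-\lambda)}\Bigr)^{1/4}e^{A\lambda}\sqrt{d\lambda}.
\]
The same holds for $\hat b_n$ with $B$. Andr\'eief's identity therefore gives
\begin{equation}\label{eq:gram}
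 \Delta:=\det\bigl[\langle e^f\hat b_m,\hat a_n\rangle\bigr]_{m,n=0}^{N-1}
 \propto Z_N[w_Ie^{f+NQ^2\id}].
\end{equation}

\emph{Jacobi's identity.}
On $\cH_A$ let $\sG=\sP e^{-f}(1+\sJ)$. It is invertible, because
$\langle\sG u,v\rangle=\langle e^{-f}\hat u,\hat v\rangle$ for $v\in\cH_B$. The
function $\sqrt2\,\sP\hat b_m=\sP b_{-m-1}$ is a polynomial of degree exactly
$m$. Its preimage $u$ under $\sG$ satisfies $\hat u=e^f\hat b_m$, that is,
$u=\sum_n\langle e^f\hat b_m,\hat a_n\rangle a_n$. Let $\sR=1-s^N\sP s^{-N}$ be
the Taylor projection onto polynomials of degree less than $N$. Since $a_n$
vanishes to order exactly $n$ at $0$, we obtain
$\det(\sR\sG^{-1}\sR)\propto\Delta$. Here the determinant of a compression is
taken on the range of the projection.

Let $\sT_A=f_A$ and $\sT_B=\sP f_B$ on $\cH_A$. Multiplication by $f_B$
preserves $\cH_B$, so $e^{\sT_B}\sP=\sP e^{f_B}$ and
\[
 \widetilde\sG:=e^{\sT_B}\sG e^{\sT_A}=1+\sP e^{-f_A}\sJ e^{f_A}.
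\]
Conjugation by $s^N$ turns the compression of $\widetilde\sG$ by $1-\sR$ into
$1+\mathsf K$, where $\mathsf K=\sP s^{-N}e^{-f_A}\sJ s^Ne^{f_A}$. Moving the
Cauchy integral from $\gamma$ out to $s_B(\Sigma)$ gives
\begin{equation}\label{eq:hankel}
 \mathsf Ku(s)=\frac1{2\pi i}\oint_\Sigma\Bigl(\frac{s_A}{s_B}\Bigr)^Ne^{\cP f}
 \sqrt{-s_A's_B'}\;\frac{u(s_A(\mu))}{s_B(\mu)-s}\,d\mu .
\end{equation}
This is a product of two Hilbert--Schmidt operators, the first being
$u\mapsto u\circ s_A\in L^2(\Sigma)$. So $\mathsf K$ is trace class. The case
$N=0$ shows that $\widetilde\sG-1$ is trace class too. Take determinants in
$\sR+\widetilde\sG(1-\sR)=\widetilde\sG(\widetilde\sG^{-1}\sR+1-\sR)$. The
result is
\begin{equation}\label{eq:jacobi}
 \det(1+\mathsf K)=\det\widetilde\sG\,\det(\sR\widetilde\sG^{-1}\sR)
 \propto e^{-Nf_A(0)}\Delta\,\det\widetilde\sG .
\end{equation}
In the last step we used two triangularity properties: $\sT_B$ lowers the
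degree of a polynomial, and $\sT_A-f_A(0)$ raises the order of vanishing at $0$.

\emph{The determinant of $\widetilde\sG$.}
Define $\sM$ on $\cH_A$ by $\widehat{\sM u}=f\hat u$. Then
$\sG=\sG_0e^{-\sM}$, where $\sG_0=1+\sP\sJ$ does not depend on $f$. If
$f=\sum f_nz_A^n$, the matrix of $\sM$ in the basis $(a_n)$ is
$(f_{n-m}+f_{n+m+1})$. So $\sM$ is $\Pi f$ plus a Hankel matrix, where $\Pi$ is
the orthogonal projection onto $\cH_A$. As in \cite{KS}, the kernel of
$\Pi-\sP$,
\[
 \frac1{2\pi i}\Bigl(\frac{\sqrt{z_A'(s)z_A'(s')}}{z_A(s')-z_A(s)}-\frac1{s'-s}\Bigr),
\]
is smooth. It is antisymmetric, so it vanishes on the diagonal. The commutator
$[\sT_A,\sT_B]=[f_A,\sP]f_B$ also has a smooth kernel, with diagonal
$-f_A'f_B/2\pi i$. Both kernels map $L^2(\gamma)$ into $\cH_A$, so traces on
$\cH_A$ are integrals over the diagonal. Thus the following operators are trace
class, and
\[
 \Tr(\sM-\sT_A-\sT_B)=\sum_{n\ge0}f_{2n+1}=\frac{f(L)-f(-L)}4,\qquad
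 \Tr[\sM,\sT_B]=\Tr[\sT_A,\sT_B]=-\sigma(f,f).
\]
Put $\mathsf E(x)=e^{x\sT_B}e^{-x\sM}e^{x\sT_A}$. Then
$\mathsf E^{-1}\mathsf E'$ is similar to $e^{x\sM}\sT_Be^{-x\sM}-\sM+\sT_A$,
whose trace is $x\Tr[\sM,\sT_B]-\Tr(\sM-\sT_A-\sT_B)$. Integration over
$0\le x\le1$ yields
\[
 \det\widetilde\sG=\det\sG_0\,\det\mathsf E(1)
 \propto\exp\Bigl\{-\frac{f(L)-f(-L)}4-\frac{\sigma(f,f)}2\Bigr\}.
\]
Combine this with \eqref{eq:gram} and \eqref{eq:jacobi}, and replace $f$ by
$f-NQ^2\id$. Exchanging the two Hilbert--Schmidt factors in \eqref{eq:hankel}
then identifies $\det(1+\mathsf K)$ with $\cD[f]$.
\end{proof}

\begin{lemma}[Bound for the minors]\label{lem:koebe}
Let $d(\lambda)=\min(h,\operatorname{dist}(\lambda,I))$. On $\Sigma^n$,
\[
 \bigl|\det[K(\lambda_i,\lambda_j)]\bigr|\le n^{n/2}\prod_j\frac{|\fa(\lambda_j)|}{\pi d(\lambda_j)}.
\]
\end{lemma}
\begin{proof}
Both $s_A$ and $s_B$ are univalent on the disc of radius $d(\lambda)$ about
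$\lambda\in\Sigma$, and their ranges are disjoint. Koebe's one-quarter theorem
gives
\[
 |s_B(\mu)-s_A(\lambda)|\ge\tfrac14\bigl(d(\lambda)|s_A'(\lambda)|+d(\mu)|s_B'(\mu)|\bigr)
 \ge\tfrac12\sqrt{d(\lambda)d(\mu)|s_A'(\lambda)s_B'(\mu)|}.
\]
After conjugation by $\sqrt{d|s_A'|}$, the kernel is therefore at most
$|\fa(\mu)|/\pi d(\mu)$ in modulus. Apply Hadamard's inequality.
\end{proof}

\section{A Dirichlet problem and the phase estimates}\label{sec:phase}
Let $f$ be holomorphic near $|\Im\lambda|\le h$ and real on $\R$. Set
\[
 W_f=f-f_A\circ\mathsf s\quad(y\ge0),\qquad W_f=f_B\circ\mathsf s\quad(y\le0).
\]
The two definitions agree on $I$, so $W_f$ is holomorphic in $S$. The harmonic
function $U_f=\Im W_f$ equals $\Im f$ on the top line $y=h$ and vanishes on the
rest of $\partial S$. The definitions of $\cP$ and $\sigma$ become
\begin{equation}\label{eq:dirichlet}
 \cP f(\lambda)=\overline{W_f(\bar\lambda)}-W_f(\lambda)\quad(0<y\le h),\qquad
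 \sigma(f,g)=\frac1\pi\int_IU_f(t)g'(t)\,dt.
\end{equation}
Consider the same boundary problem in the strip without slits. By the
Phragm\'en--Lindel\"of principle it has at most one solution that is
$O(\cosh t)$. Let $W_f^\infty$ be a holomorphic function with this imaginary
part, and define $\cP_\infty f$ from it as in \eqref{eq:dirichlet}.

\begin{lemma}[Uniform bounds and limits]\label{lem:bounds}
Let $m(t)=1$ or $m(t)=\cosh t$, and suppose $|f'(t+iy)|\le m(t)$ for $|y|\le h$.
Then, with $C$ independent of $f$,
\[
 |U_f|\le Cm(t)\ \text{ in }S,\qquad |\cP f|\le Cm(t)\ \text{ for }|t|\le L+1,\ 0<y\le h.
\]
For fixed $f$, $\cP f\to\cP_\infty f$ uniformly for bounded $t$ and $0<y\le h$.
Moreover
\begin{gather*}
 \cP_\infty\id=-\frac{i\pi}{Q^2},\qquad \cP_\infty\sinh=-i\sin\phi\,\cosh,\\
 \cP_\infty H(t+ih)=\mathcal C_H(e^{2t})-\mathcal C_H(e^{2t+2i\phi})-H(t+ih).
\end{gather*}
\end{lemma}
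\begin{proof}
For each $N$ we have $U_f=O(\cosh t)$, and $S$ has width $\pi/2$. The
Phragm\'en--Lindel\"of principle bounds $|U_f|$ by $h$ or by
$h\cosh t\cos(y-h)$, according to the choice of $m$.

On each straight piece of $\partial S$, either $W_f$ or $W_f-f$ is real and
continues by reflection. At a tip the same holds in the coordinate
$\sqrt{\pm\lambda-L}$. If a holomorphic function has imaginary part $O(m)$ on a
disc, its oscillation on the concentric disc of half the radius is $O(m)$. For
$|t|\le L+1$, a bounded number of such discs covers a path in $S$ from
$\bar\lambda$ to $\lambda$. This bounds $\cP f$. It also shows that
$W_f-\Re W_f(0)$ is a normal family, up to the two boundary lines. Every limit
solves the problem without slits, which proves the convergence.

For the three evaluations, take
$W^\infty_{\id}=(\lambda+i\pi/(2B))/A$,
$W^\infty_{\sinh}=i\sin h\cosh(\lambda-ih)$, and
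\[
 W_H^\infty(\lambda)=\mathbf 1_{y>0}H(\lambda)-\mathcal C_H(e^{2\lambda-i\phi}).
\]
The last function has no jump on $\R$, by Plemelj's formula. Shifting the line
of integration shows that it is bounded. It has the required boundary values
because $\mathcal C_H(\bar z)=\overline{\mathcal C_H(z)}$.
\end{proof}

\begin{lemma}[The phase]\label{lem:phase}
There is $\beta\asymp N$ such that the following hold.
\begin{enumerate}
\item[(a)] $\Re\varphi(t+iy)\le-r(1-\cos y)\cosh t$ for $|t|\le L$ and $0<y\le h$.
\item[(b)] For $|\zeta|\le c$ in the first quadrant,
\[
 \varphi(L+\zeta^2)=\beta\zeta^3(1+O(\zeta^2)),\qquad
 \varphi'(L+\zeta^2)=\tfrac32\beta\zeta(1+O(\zeta^2)).
\]
\item[(c)] $\varphi(L+u)\ge cNu^{3/2}$ for all $u\ge0$.
\item[(d)] $\varphi(-\bar\lambda)=\overline{\varphi(\lambda)}-2\pi iN$, and
$e^{\varphi(t+ih)}\to\varepsilon\,e^{ir\sin\phi\sinh(t+ih)}$ for fixed $t$.
\end{enumerate}
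\end{lemma}
\begin{proof}
Let $W=W_{\sinh}$ and $U=\Im W$. By Lemma~\ref{lem:alg}(c),
\begin{equation}\label{eq:phiprime}
 \varphi'(\lambda)=r\bigl(W(\lambda)-\overline{W(\bar\lambda)}\bigr).
\end{equation}
The maximum principle gives $U\ge0$ in $S$. Applied again in $0<y<h$, it gives
$U\ge\cosh t\sin y$ there.

(a) We have $\Re\varphi=0$ on $I$, and
$\partial_y\Re\varphi=-r(U(\lambda)+U(\bar\lambda))\le-r\cosh t\sin y$.

(b) Near $L$, the domain $S$ is parametrized by $L+\zeta^2$ with $\Im\zeta>0$.
By reflection, $W=\sum\beta_n\zeta^n$ with real coefficients. On the semicircle
$|\zeta|=\rho:=\sqrt{h/2}$ we have $0\le U\le CN$, and $U\ge cN$ on a fixed
subarc. The numbers $\beta_n\rho^n$, $n\ge1$, are the sine coefficients of $U$
on this semicircle. Hence $\beta_1\asymp N$ and $|\beta_n|\le CN\rho^{-n}$. By
\eqref{eq:phiprime}, $\varphi'$ is $2r$ times the odd part of the series.

(c) For $x>L$ we have
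$\varphi''(x)=r(\partial_yU(x+i0)-\partial_yU(x-i0))\ge r\cosh x$. Thus
$\varphi(L+u)\ge cNu^2$. For small $u$ use (b).

(d) The function $\varphi'$ is odd and commutes with conjugation, so
$\varphi(-\bar\lambda)-\overline{\varphi(\lambda)}$ is constant. Along the
upper side of $I$ from $L$ to $-L$, the argument of
$s_A/s_B=\mathsf s/\bar{\mathsf s}$ changes by $-2\pi$. The constant is
therefore $\varphi(-L)=-2\pi iN$. In particular $\varphi(0+i0)=-i\pi N$.
Integrate the limit $\varphi'\to ir\sin\phi\cosh$ from this point.
\end{proof}

\section{A bound on the rightmost particle}\label{sec:tail}
We fix two scales for the rest of the paper:
\begin{equation}\label{eq:scales}
 \xi=N^{-5/8},\qquad\eta=N^{-2/7},\qquad\text{so that}\qquad
 N^{-2/3}\ll\xi\ll\eta^2\ll N^{-1/2}.
\end{equation}

\begin{lemma}[Sweeping a charge onto $I$]\label{lem:sweep}
For $x>L$ there is a probability measure $\omega_x$ on $I$ such that
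$\int f\,d\omega_x=f(x)+\cP f(x)$ for entire $f$, and
\[
 \int k(t-\mu)\,\omega_x(dt)\ge k(x-\mu)+\cG(x)\qquad\text{for real }\mu\ne x,\pm L.
\]
\end{lemma}
\begin{proof}
On $S$ let $E=\log\frac{\mathsf s-s_A(x)}{\mathsf s-s_B(x)}$, and put
$\omega_x(dt)=\pi^{-1}\Im E'(t)\,dt$. For $f$ holomorphic near $I$, Cauchy's
formula gives
\begin{equation}\label{eq:omega}
 \int f\,d\omega_x=f_A(s_A(x))+f_B(s_B(x)).
\end{equation}
In particular $\omega_x$ has mass one. For real $\mu\notin I$, the ordering of
$s_A$ and $s_B$ on the slits shows that
\[
 X(x,\mu)-1=\frac{(s_B(x)-s_A(x))(s_B(\mu)-s_A(\mu))}{(s_A(\mu)-s_A(x))(s_B(x)-s_B(\mu))}>0.
\]
The function $E$ is real on the two boundary lines. It is bounded apart from
logarithmic singularities at $x\pm i0$, and its jump across the slits is
$E(\mu+i0)-E(\mu-i0)=-\log X(x,\mu)$. Reflection makes it $i\pi$-periodic, with
the opposite jump at height $\phi$. Cauchy's formula on $\C/i\pi\Z$, with the
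kernel $\sinh^{-2}(\mu-t)$, now gives
\[
 \Im E'(t)=\frac1{2\pi}\int_{\R\setminus I}\log X(x,\mu)
 \Bigl[\frac1{\sinh^2(\mu-t)}-\Re\frac1{\sinh^2(\mu-t+i\phi)}\Bigr]d\mu .
\]
(This is an analytic form of the Ikeda--Watanabe formula \cite{IW}.) The
bracket is positive, since $|\sinh(u+i\phi)|>|\sinh u|$ for real $u$. So
$\omega_x\ge0$.

Apply \eqref{eq:omega} to $k_\mu$, use the factorization in
Lemma~\ref{lem:alg}(b), and take real parts. The two sides of the asserted
inequality differ by $\log|X(x,\mu)|$. This is positive for real $\mu\notin I$.
For $\mu$ inside $I$, approach from above: then $|X|\to1$, because
$s_B=\overline{s_A}$ on $I$.
\end{proof}

\begin{proposition}[Truncation]\label{prop:tail}
$Z_N[w_\alpha\mathbf 1_{(-\infty,L+\xi)}]=(1+o(1))\,Z_N[w_\alpha]$.
\end{proposition}
\begin{proof}
Normalize the integrand of $Z_N[w_\alpha]$ to a probability density. Given
$\lambda_1,\dots,\lambda_{N-1}$, the density of $\lambda_N$ is proportional to
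$\rho(t)=w_\alpha(t)\prod_{j<N}e^{k(t-\lambda_j)}$. For $0\le v\le1/N$ put
$u(t)=\sum_{j<N}k(t+v-\lambda_j)-r\cosh t$. For $x>L$ and almost every $v$,
Lemma~\ref{lem:sweep} gives
\[
 u(x)-\int u\,d\omega_x\le-(N-1)\cG(x)+r\,\cP\cosh(x)=\cG(x)-\varphi(x).
\]
Since $s_A(x)<s_B(x)$, we have $\cG(x)\le Q^2(x-\int t\,d\omega_x)\le2Q^2x$.
Also $\log\rho(x+v)\le u(x)+Cx$, and $u(t)\le\log\rho(t+v)+Cx$ on $I$ because
$v\cosh L\le C$. By Jensen's inequality,
\[
 \rho(x+v)\le e^{Cx-\varphi(x)}\int\rho(t+v)\,\omega_x(dt).
\]
Integrating in $v$ shows that $\lambda_N\in[x,x+1/N]$ has probability at most
$e^{Cx-\varphi(x)}$. Sum over $x=L+\xi+n/N$, $n\ge0$, and over the particles.
By Lemma~\ref{lem:phase}(c), the probability that $\max_j\lambda_j\ge L+\xi$ is
at most $N^C\exp(-cN\xi^{3/2})$. This tends to zero, since
$N\xi^{3/2}=N^{1/16}$.
\end{proof}

\section{The comparison weight and its Fredholm limit}\label{sec:comparison}

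\subsection{An increasing modification}
Let $p=L+\eta^2$, and define
\[
 \psi=\tfrac14(k_p-k_{-p})+\tfrac12\beta\eta^5\,\partial_pk_p,\qquad
 f_\alpha(\lambda)=\log w_\alpha(\lambda+\xi)+\psi(\lambda).
\]
The comparison weight is $w_Ie^{f_\alpha}$. The shift by $\xi$ presses the
particles against the left wall, and the last term of $\psi$ pulls them against
the right wall. On $(-L,L)$,
\begin{equation}\label{eq:increasing}
 \log(w_Ie^\psi)=\tfrac14[k(L+t)-k(p+t)]+\tfrac14[k(p-t)-k(L-t)]+\tfrac12\beta\eta^5k'(p-t).
\end{equation}
All three terms increase with $t$, because $k'$ decreases on $(0,\infty)$.

We take the rectangle with $t_-=-L-\xi/2$ and $t_+=L+\eta^2/4$. The function
$f_\alpha$ is holomorphic on it.

\begin{lemma}[Effect of the modification]\label{lem:psi}
On the upper half of the rectangle, with $\zeta=\sqrt{\lambda-L}$,
\[
 \cP\psi(\lambda)=-\frac{\beta\eta^4\zeta}{\eta^2-\zeta^2}+O(1).
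\]
For fixed $t$, $\cP\psi(t+ih)\to i\pi/2$. Finally $\sigma(\id,\psi)=-L/2+o(1)$.
\end{lemma}
\begin{proof}
Let $\eta'$ be complex with $|\eta'-\eta|\le\eta/10$. Since
$\Re\zeta^2\le\eta^2/4$, we have $|\zeta\pm\eta'|\asymp|\zeta|+\eta$, and so
$|1/\zeta\pm1/\eta'|\ge c/\eta$. The cross-ratio $X$ is M\"obius invariant.
Hence \eqref{eq:edge} gives
\begin{equation}\label{eq:X}
 \log X(\lambda,L+\eta'^2)=2\log\frac{\eta'+\zeta}{\eta'-\zeta}+O(\eta),
\end{equation}
both logarithms vanishing at $\lambda=L$. By Cauchy's estimate in $\eta'$,
\[
 \partial_p\log X(\lambda,p)=-\frac{2\zeta}{\eta(\eta^2-\zeta^2)}+O(1/\eta).
\]
By Lemma~\ref{lem:alg}(b), the last term of $\psi$ therefore contributes the
stated main term, with error $O(N\eta^4)=o(1)$. When $|\zeta|\ge c$, the main
term is itself $O(N\eta^4)$.

By \eqref{eq:X}, $\log X(\lambda,p)$ is bounded, and it tends to $2\pi i$
uniformly for $|\zeta|\ge c$. Reflection gives
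$\log X(\lambda,-p)=\overline{\log X(-\bar\lambda,p)}-\overline{\log X(-L,p)}$.
This is bounded, and it tends to $0$ at $\lambda=t+ih$. The first two claims
follow.

By \eqref{eq:id}, $\cP\id(L+\zeta^2)$ is holomorphic and bounded in a fixed
disc, and it vanishes at $\zeta=0$. So $\cP\id(p)=O(\eta)$, and its derivative
in $p$ is $O(1/\eta)$. Lemma~\ref{lem:alg}(a),(b) now gives
$\sigma(\id,\psi)=-p/2+O(\eta+N\eta^4)$.
\end{proof}

\subsection{Convergence of the Fredholm series}
\begin{proposition}[Fredholm limit]\label{prop:limit}
$\cD[f_\alpha]\to\tau_\varepsilon(\alpha)$, locally uniformly in $\alpha$.
\end{proposition}
\begin{proof}
Since $\fa(\bar\lambda)=\overline{\fa(\lambda)}$, it suffices to study the
upper half of $\Sigma$. Expand $\cosh(\lambda+\xi)$ by the addition formula.
Apply Lemma~\ref{lem:alg}(c) to the $\sinh$ term, and Lemma~\ref{lem:bounds} to
$(\cosh\xi-1)\cosh$ and to $H(\cdot+\xi)-H$. This gives
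\begin{equation}\label{eq:loga}
 \log\fa=\varphi+\sinh\xi\;\varphi'+\cP\psi+\cP H+\alpha Q\,\cP\id+O(N\xi^2+\xi).
\end{equation}
Here $\cP H$ and $\cP\id$ are bounded, $|\varphi'|\le C\cosh t$, and the error
is $o(1)$. By Lemmas~\ref{lem:bounds}, \ref{lem:phase}(d) and~\ref{lem:psi},
\begin{equation}\label{eq:alimit}
 \fa(t+ih)\to i\varepsilon\,e^{-i\pi\alpha/Q}\cA_H(t).
\end{equation}
To obtain a dominating function, fix a small $y_0>0$ and consider three parts
of the contour.

\emph{The part $y\ge y_0$.} Lemma~\ref{lem:phase}(a) gives
$\Re\varphi\le-c\cosh t$ for $|t|\le L$. The bound on $\varphi'$ extends this
to $|t|\le L+\eta^2$. As $\cP\psi$ is bounded here, $|\fa|\le Ce^{-c\cosh t}$.

\emph{The left side, $y\le y_0$.} Write $-\bar\lambda=L+\zeta^2$, so that
$\Re\zeta^2=\xi/2$ and $\Re\zeta\ge|\zeta|/\sqrt2$. By
Lemma~\ref{lem:phase}(b),(d),
\[
 \log|\fa|=\beta\bigl[\Re(\zeta^3-\tfrac32\xi\zeta)+O(|\zeta|^5)\bigr]+O(1),\qquad
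 \Re(\zeta^3-\tfrac32\xi\zeta)=-(|\zeta|^2+\tfrac12\xi)\Re\zeta.
\]

\emph{The right side, $y\le y_0$.} Write $\lambda=L+\zeta^2$, so that
$\Re\zeta^2=\eta^2/4$ and again $\Re\zeta\ge|\zeta|/\sqrt2$. Now
\[
 \log|\fa|=\beta\Bigl[\Re\Bigl(\zeta^3-\frac{\eta^4\zeta}{\eta^2-\zeta^2}\Bigr)
 +O(|\zeta|^5+\xi|\zeta|)\Bigr]+O(1),
\]
and $\xi|\zeta|=o(|\zeta|^3)$ by \eqref{eq:scales}. With $m=|\zeta|^2/\eta^2$,
the real part equals
\[
 \eta^2\Re\zeta\,\Bigl(\frac12-m-\frac{1-m}{m^2+\frac12}\Bigr)
 =-\eta^2\Re\zeta\;\frac{(m-1)^2(m+1)+m^3+\frac12}{2m^2+1}\le-c|\zeta|^3.
\]

If $y_0$ is small enough, then in both cases
$\log|\fa|\le-cN|\zeta|^3+O(1)$. Since $d\ge\xi/2$ on $\Sigma$, the integral of
$|\fa|/d$ over the vertical sides is $O(\xi^{-1}e^{-cN\xi^{3/2}})=o(1)$. On the
horizontal sides $|\fa|/d\le Ce^{-c\cosh t}$. By Lemma~\ref{lem:koebe} we may
discard the vertical sides and pass to the limit under the sum and the
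integrals.

Let $\lambda=t\pm ih$ and $\mu=v+ih$. On the upper side $d\mu=-dv$. By
\eqref{eq:center} and the choice of branch,
$e^{2\chi}\sqrt{-s_A's_B'}\to-2ie^{2\mu}$. With \eqref{eq:alimit} this gives
\[
 K(\lambda,\mu)\,d\mu\to
 \frac{i\varepsilon\,e^{-i\pi\alpha/Q}\cA_H(v)\,e^{2v+i\phi}}{\pi(e^{2v+2i\phi}-e^{2t})}\,dv
 =\varepsilon\,e^{v-t}\frac{e^{-i\pi\alpha/Q}\cA_H(v)}{2\pi\sin(\phi+i(t-v))}\,dv .
\]
For $\mu=v-ih$ we get the complex conjugate. Neither limit depends on the side
containing $\lambda$. Summing over the two sides in each column therefore
produces the kernel $\varepsilon e^{v-t}T_\alpha(t,v)$, whose Fredholm series
is \eqref{eq:tau}. The argument applies equally to any convergent sequence of
values of $\alpha$, which gives local uniformity.
\end{proof}

\subsection{Evenness and positivity of the limit}
\begin{proposition}\label{prop:positive}
The function $\tau_\varepsilon$ is even and strictly positive.
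\end{proposition}
\begin{proof}
The function $\cP H$ is even and commutes with conjugation. Its limit in
Lemma~\ref{lem:bounds} thus gives $\cA_H(-t)=\overline{\cA_H(t)}$. Hence
$T_\alpha(-t,-v)=T_{-\alpha}(t,v)$, and $\tau_\varepsilon$ is even.

Next we find one admissible $H_0$ with $\tau_\varepsilon(\cdot\,;H_0)\ge\frac12$.
Take $H_0(\lambda)=M\nu^{-1}e^{-\nu\lambda^2}$ with $M>0$ and $0<\nu\le1$. By
the Cauchy--Riemann equations,
\[
 \log|\cA_{H_0}(t)/\cA_0(t)|=\Re\cP_\infty H_0(t+ih)
 =\int_{-h}^h\partial_t\Im W^\infty_{H_0}(t+iy)\,dy.
\]
The integrand is the Poisson integral of the data $\Im H_0'(t+ih)$ on the top
line. These data are $O(M)$ uniformly in $\nu$, and they tend pointwise to
$-2hM$ as $\nu\to0$. By dominated convergence,
$\|\cA_{H_0}\|_1\to e^{-cM}\|\cA_0\|_1$, with $c>0$ independent of $M$. So
$\|\cA_{H_0}\|_1$ can be made arbitrarily small. Hadamard's inequality in
\eqref{eq:tau} then gives the required $H_0$.

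Let $f$ be the function $f_\alpha$ built from $H_0$, and put
$g=(H-H_0)(\cdot+\xi)$. Then $f+g$ and $f-g$ correspond to $H$ and $2H_0-H$,
both of which satisfy Assumption~\ref{ass}. Partition functions are positive,
so Proposition~\ref{prop:exact} gives $\cD[f+g]/\cD[f]>0$. In the limit,
$\tau_\varepsilon(\alpha;H)\ge0$. The same proposition turns the
Cauchy--Schwarz inequality
$Z_N[w_Ie^f]^2\le Z_N[w_Ie^{f+g}]\,Z_N[w_Ie^{f-g}]$ into
\[
 |\cD[f]|^2\le e^{\sigma(g,g)}\,|\cD[f+g]|\,|\cD[f-g]|.
\]
By \eqref{eq:dirichlet} and Lemma~\ref{lem:bounds}, $\sigma(g,g)=O(1)$. Letting
$N\to\infty$ gives
$\frac14\le C\tau_\varepsilon(\alpha;H)\,|\tau_\varepsilon(\alpha;2H_0-H)|$.
Hence $\tau_\varepsilon(\alpha;H)\ne0$.
\end{proof}

\section{Monotone comparison and ratio asymptotics}\label{sec:end}
We use the continuous FKG inequality \cite{FKG,KR}. Let a probability density
$\varrho$ on a product of intervals satisfy
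$\varrho(x\vee x')\varrho(x\wedge x')\ge\varrho(x)\varrho(x')$, where $\vee$
and $\wedge$ are the coordinatewise maximum and minimum. If $u,v\ge0$ are
integrable and nondecreasing in each coordinate, then
$\mathbb E(uv)\ge\mathbb Eu\,\mathbb Ev$. If instead $v$ is nonincreasing, the
inequality is reversed.

\begin{proof}[Proof of Theorem~\ref{thm}]
By Proposition~\ref{prop:positive},
\[
 \Phi_N(\alpha)=\frac{\alpha^2}2\chi+\log\frac{\tau_\varepsilon(\alpha)}{\tau_\varepsilon(0)}
\]
is well defined and even. We have $f_\alpha=f_0+\alpha Q(\id+\xi)$, with
$\ell(\id)=0$ and $\ell(1)=1$. Proposition~\ref{prop:exact} and \eqref{eq:id}
give
\[
 \log\frac{Z_N[w_Ie^{f_\alpha}]}{Z_N[w_Ie^{f_0}]}
 =\frac{\alpha^2}2\chi+\alpha Q\Bigl[N\xi+\frac L2+\sigma(\id,f_0)\Bigr]
 +\log\frac{\cD[f_\alpha]}{\cD[f_0]}.
\]
By Lemma~\ref{lem:alg}(a),(c),
\[
 \sigma(\id,f_0)=-N\sinh\xi+\sigma\bigl(\id,H(\cdot+\xi)-H\bigr)+\sigma(\id,\psi).
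\]
The middle term is $O(\xi)$ by \eqref{eq:dirichlet}, and the last is
$-L/2+o(1)$ by Lemma~\ref{lem:psi}. Since $N\xi^3\to0$, the bracket is $o(1)$.
Proposition~\ref{prop:limit} now yields
\begin{equation}\label{eq:hard}
 \log\frac{Z_N[w_Ie^{f_\alpha}]}{Z_N[w_Ie^{f_0}]}=\Phi_N(\alpha)+o(1).
\end{equation}

On $(-\infty,L)^N$ consider the probability density proportional to
\[
 \prod_{i<j}\mathbf 1_{\lambda_j>\lambda_i}\,e^{k(\lambda_j-\lambda_i)}\prod_jw_0(\lambda_j+\xi).
\]
Each pair factor is a log-concave function of $\lambda_j-\lambda_i$, so it
satisfies the FKG condition. The one-body factors satisfy it with equality. Put
\[
 u=\prod_j(w_Ie^\psi)(\lambda_j),\qquad v=\exp\Bigl(\alpha Q\sum_j(\lambda_j+\xi)\Bigr),
\]
where $u=0$ if some $\lambda_j\le-L$. By \eqref{eq:increasing}, $u$ is
nondecreasing. The function $v$ is nondecreasing for $\alpha\ge0$ and
nonincreasing for $\alpha\le0$. Proposition~\ref{prop:tail} gives
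$\log\mathbb Ev=F_N(\alpha)+o(1)$, while $\log(\mathbb E(uv)/\mathbb Eu)$ is
the left side of \eqref{eq:hard}. For $\alpha\ge0$, the FKG inequality
therefore gives
\[
 F_N(\alpha)\le\Phi_N(\alpha)+o(1),\qquad F_N(-\alpha)\ge\Phi_N(-\alpha)-o(1),
\]
uniformly on compact sets. Since $H$ is even, so is $F_N$. The two inequalities
together prove that $F_N=\Phi_N+o(1)$.
\end{proof}

\appendix
\section{The physical TBA correction}\label{app}
Put $R=r\sin\phi$ and
$S_\phi(t)=\sin\phi\cosh t/(\pi(\sinh^2t+\sin^2\phi))$. This kernel is positive
and even, and its integral is one. The physical correction is defined by
\[
 H(\lambda)=\frac1\pi\int_\R\frac{Y(v)\,dv}{\cosh(\lambda-v)},\qquad
 Y=\log(1+e^{G-R\cosh}),\qquad G=S_\phi*Y,
\]
with $G$ real and bounded. We recall the argument of Fring, Korff and Schulz
\cite{FKS}. Let $M=-\log(1-e^{-R})$. Any bounded solution is continuous and
nonnegative, and $\sup G\le\log(1+e^{\sup G-R})$ forces $G\le M$. The map
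$G\mapsto S_\phi*Y$ preserves the set of continuous functions with
$0\le G\le M$, and on this set it has Lipschitz constant at most $e^{-R}$. So
the solution exists, is unique, and is even.

It follows that $Y$ is even and $0\le Y\le e^{M-R\cosh}$. Hence $H$ is real and
even on $\R$ and holomorphic for $|\Im\lambda|<\pi/2$. On closed substrips, $H$
and all its derivatives are $O(e^{-|\Re\lambda|})$. Since $h\le\pi/4$,
Assumption~\ref{ass} holds.

\begin{thebibliography}{99}\small
\bibitem{BKM} J.~Baslingker, M.~Krishnapur and M.~Madiman, Log-concavity in
one-dimensional Coulomb gases and related ensembles, arXiv:2412.15116.
\bibitem{BE} E.~L.~Basor and T.~Ehrhardt, Determinant computations for some
classes of Toeplitz--Hankel matrices, \emph{Oper. Matrices} 3 (2009);
arXiv:0804.3073.
\bibitem{BO} A.~Borodin and A.~Okounkov, A Fredholm determinant formula for
Toeplitz determinants, \emph{Integral Equations Operator Theory} 37 (2000).
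\bibitem{BGK} G.~Borot, A.~Guionnet and K.~K.~Kozlowski, \emph{Asymptotic
expansion of a partition function related to the sinh-model}, Springer, 2016;
arXiv:1412.7721.
\bibitem{Cha} C.~Charlier, Asymptotics of Muttalib--Borodin determinants with
Fisher--Hartwig singularities, arXiv:2103.09204.
\bibitem{CR} T.~Claeys and S.~Romano, Biorthogonal ensembles with two-particle
interactions, \emph{Nonlinearity} 27 (2014).
\bibitem{DK} C.~Dworaczek Guera and K.~K.~Kozlowski, On the equilibrium measure
for the Lukyanov integral, arXiv:2406.00145.
\bibitem{FKG} C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre, Correlation
inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} 22 (1971).
\bibitem{FKS} A.~Fring, C.~Korff and B.~J.~Schulz, The ultraviolet behaviour of
integrable quantum field theories, affine Toda field theory, \emph{Nuclear
Phys. B} 549 (1999).
\bibitem{GC} J.~S.~Geronimo and K.~M.~Case, Scattering theory and polynomials
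orthogonal on the unit circle, \emph{J. Math. Phys.} 20 (1979).
\bibitem{IW} N.~Ikeda and S.~Watanabe, On some relations between the harmonic
measure and the L\'evy measure for a certain class of Markov processes,
\emph{J. Math. Kyoto Univ.} 2 (1962).
\bibitem{Joh} K.~Johansson, Strong Szeg\H o theorem on a Jordan curve,
arXiv:2110.11032.
\bibitem{KR} S.~Karlin and Y.~Rinott, Classes of orderings of measures and
related correlation inequalities.~I. Multivariate totally positive
distributions, \emph{J. Multivariate Anal.} 10 (1980).
\bibitem{KS} N.~Kerzman and E.~M.~Stein, The Cauchy kernel, the Szeg\H o
kernel, and the Riemann mapping function, \emph{Math. Ann.} 236 (1978).
\bibitem{Luk} S.~Lukyanov, Finite temperature expectation values of local
fields in the sinh-Gordon model, \emph{Nuclear Phys. B} 612 (2001);
arXiv:hep-th/0005027.
\bibitem{MS} H.~N.~Mhaskar and E.~B.~Saff, Where does the sup norm of a
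weighted polynomial live?, \emph{Constr. Approx.} 1 (1985).
\bibitem{Wang} D.~Wang, Large $N$ limit of the ratio of Lukyanov integrals,
arXiv:2611.00662.
\end{thebibliography}
\end{document}
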